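# Multi-spike stationary water waves by reflection and contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Wang and Zheng constructed stationary capillary-gravity water waves with any prescribed number of vertically aligned spikes of alternating sign. We give a short, self-contained proof of their theorem. Odd reflection of a single spike solves the problem in a flat strip. The vertical derivative of this solution is an exact Neumann null vector on each nodal cell, and this lets us invert the linearization by an energy estimate. The contraction principle then produces the water wave. No equations for the spike positions have to be derived or solved.

## 1. The result

Fix $g,\alpha>0$. For small $\delta>0$ we seek a fluid domain $\Omega=\{-1<x_2<1+\zeta(x_1)\}$ and a stream function $\Psi$ such that

$$
\begin{cases}
\delta^2\Delta\Psi=\gamma(\Psi)&\text{in }\Omega,\\
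\Psi=0&\text{on }\partial\Omega,\\
\dfrac12|\nabla\Psi|^2+g\zeta-\dfrac{\alpha^2\zeta''}{(1+\zeta'^2)^{3/2}}=0&\text{on }x_2=1+\zeta(x_1).
\end{cases}\tag{1}
$$

We make two assumptions.

**(A)** The function $\gamma\in C^k(\mathbb R)$, $k\ge4$, is odd, and $\gamma'(0)=1$. The equation $\Delta U=\gamma(U)$ has a positive radial solution $U\in C^{k+2}(\mathbb R^2)$ with $U,\nabla U\to0$ at infinity.

**(B)** The kernel of $-\Delta+\gamma'(U):H^2(\mathbb R^2)\to L^2(\mathbb R^2)$ is spanned by $\partial_1U$ and $\partial_2U$.

Given an integer $n\ge1$, put

$$
\tau_j=\frac{n-2j+1}{n},\qquad \sigma_j=(-1)^{j+1},\qquad U_j(y)=U\Big(y_1,\,y_2-\frac{\tau_j}{\delta}\Big)\qquad(j\in\mathbb Z).
$$

Let $S=\mathbb R\times(-1/\delta,1/\delta)$. The boundary correction $(U_j)_{\rm bc}\in H^1(S)$ is the solution of $(1-\Delta)v=0$ in $S$ with $v=U_j$ on $\partial S$.

**Theorem.** *Assume (A) and (B), and let $n\ge1$. For every sufficiently small $\delta>0$, problem (1) has a solution*

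$$(\Psi,\zeta)\in\big(H^k(\Omega)\cap H^1_0(\Omega)\big)\times H^k(\mathbb R),$$

*even in $x_1$ and with $\zeta\le0$, such that*

$$
\Psi(x)=\sum_{j=1}^n\sigma_j\big[U_j-(U_j)_{\rm bc}\big](x/\delta)+\tilde v(x/\delta),\tag{2}
$$

$$
\|\tilde v(\cdot/\delta)\|_{H^k(\Omega)}\le C\delta^{-k-3}e^{-2/(n\delta)},\qquad
\|\zeta\|_{H^k(\mathbb R)}\le C\delta^{-k-3/2}e^{-2/(n\delta)},\tag{3}
$$

*with $C$ independent of $\delta$.*

*The solution has exactly $n$ spikes: for fixed $t\in(0,U(0))$ and small $\delta$, it has exactly $n$ critical points at which $|\Psi|\ge t$. They are alternately maxima and minima, and the $j$-th lies within $C\delta^{-3}e^{-2/(n\delta)}$ of $(0,\tau_j)$.*

### Previous results

Ehrnström, Walsh and Zeng [2] constructed the waves with $n=1$. Their result needs only $k\ge2$, does not require $\gamma$ to be odd, and gives the leading term of $\zeta$. They use a conformal change of variables and a Lyapunov–Schmidt reduction. They remark in [2, §1.3] that the nondegeneracy is too weak for an obvious application of the implicit function theorem.

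Fan, Wang and Zheng [3, Theorem 1.1] treated all $n$, assuming (A), (B) and $\gamma''<0$ on $(0,\infty)$. They obtain (2) with heights $\tau_j+O(\delta)$. Their bounds for the two norms in (3) are $C\delta^\beta e^{-2/(n\delta)}$ and $C\delta^\beta|\log\delta|e^{-2/(n\delta)}$, for an unspecified real $\beta$. The theorem above contains theirs, with $k_0=k$ and $\beta=-k-3$.

To my knowledge, theirs is the only earlier proof for $n\ge2$. It uses the conformal formulation, an inner–outer gluing system with $n$ inner problems, and pointwise Green's function estimates. It then expands the spike–spike and spike–boundary interactions and solves $n$ reduced equations by Brouwer's theorem.

### What is new

The main contribution is the proof, which uses none of these tools and no result from [2] or [3]. It has three steps.

1. With a flat top, symmetry removes all translation modes, and reflection gives an exact $n$-spike solution $u_0$ (Section 3).
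2. The function $\partial_2u_0$ solves the linearized equation with Neumann conditions on every nodal cell. This fact and the trace inequality control all $n$ exponentially small eigenvalues (Section 4).
3. We flatten the free surface inside a thin layer where $u_0$ is exponentially small. The resulting error is small enough for a contraction around $u_0$ (Section 5).

As by-products, the concavity assumption is removed, and the spikes are located up to an exponentially small error instead of $O(\delta)$.

Several ingredients are borrowed. Sums of translates of $U$ along a line are a standard starting point; see Malchiodi [5] and, for alternating signs, Musso, Pacard and Wei [6]. Image spikes, and the inversion of $g-\alpha^2\partial_1^2$ in the Bernoulli condition, appear in [2]. Step 2 is inspired by Neumann bracketing [7, §XIII.15].

## 2. Preliminaries

### Notation

We work in the variable $y=x/\delta$ and put

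$$L=\frac1{n\delta},\qquad \varepsilon=L^{-1/2}e^{-L}.$$

Throughout, $L$ is large, and constants in $\lesssim$ and $O(\cdot)$ are independent of $L$. **All function spaces consist of functions even in $y_1$.** We write $\|\cdot\|_{m,D}$ for the $H^m(D)$ norm, and omit $D$ when it is $S$ or $\mathbb R$.

The lines $\Gamma_j=\{y_2=(n-2j)L\}$, $0\le j\le n$, cut $S$ into cells $S_1,\dots,S_n$ of height $2L$. The cell $S_j$ lies between $\Gamma_{j-1}$ and $\Gamma_j$. Its centre $p_j=(0,(n-2j+1)L)$ is also the centre of $U_j$. The top layer of $S$ is $T=\mathbb R\times(nL-1,nL)$.

### Standard facts

The following hold on horizontal strips of height at least 1. The constants do not depend on the height, as one sees by summing local estimates over unit squares.

* For $m\ge2$, $H^m$ is an algebra and embeds in $C_b^{m-2}$. For $m\ge1$, the trace on a horizontal line is bounded from $H^m$ to $H^{m-1}(\mathbb R)$.
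* If $V$ is bounded in $C^m_b$, $\phi\in H^1_0$ and $(-\Delta+V)\phi=h\in H^m$, then [4, §§8.3–8.4]
$$\|\phi\|_{m+2}\lesssim\|h\|_m+\|\phi\|_0.\tag{4}$$
For $V=1$ the last term can be dropped.

The Dirichlet operator $-\Delta+V$ is self-adjoint. So any a priori bound of $\|\phi\|_0$ by a multiple of $\|h\|_0$ makes it an isomorphism $H^{m+2}\cap H_0^1\to H^m$. The same is true within a class of even functions, provided $V$ has the same symmetry.

### Decay of $U$

Put $f(t)=t-\gamma(t)$. Then $(1-\Delta)U=f(U)$ and $f(0)=f'(0)=f''(0)=0$. With $r=|y|$, we have the classical bounds

$$
|\partial^aU|\lesssim(1+r)^{-1/2}e^{-r}\quad(|a|\le k),\qquad |U'(r)|\gtrsim r^{-1/2}e^{-r}\quad(r\text{ large}).\tag{5}
$$

Indeed, $\gamma(U)/U\to1$, so the maximum principle gives $U\lesssim e^{-r/2}$. Hence $v=r^{1/2}U$ solves $v''=(1+q)v$, where $q=-1/(4r^2)-f(U)/U$ is integrable at infinity. Such an equation has a basis of solutions with $v_\pm\sim e^{\pm r}$ and $v_\pm'\sim\pm e^{\pm r}$ [1, Ch. 3, §8]. Thus $v$ is a nonzero multiple of $v_-$, which gives the bounds on $U$ and $U'$. The others follow by differentiating $U''=\gamma(U)-U'/r$.

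Let $\rho_j=(1+|y-p_j|)^{-1/2}e^{-|y-p_j|}$ and $R_i=\sum_{j\in\mathbb Z\setminus\{i\}}\rho_j$. On $\{|y-p_j|\ge s\}$, both the $L^2$ and the $L^\infty$ norm of $\rho_j$ are $O(e^{-s})$. Also, $\rho_i\rho_j\le e^{-2|i-j|L}$ by the triangle inequality. Summing over $j$ gives

$$
\|R_i\|_{L^2(S_i)}+\|R_i\|_{L^\infty(S_i)}\lesssim e^{-L},\qquad \rho_iR_i\lesssim e^{-2L}.\tag{6}
$$

### Two Taylor estimates

Write $[v]=\sum_{|a|\le k-2}|\partial^av|$, a pointwise quantity. If $[v]\lesssim1$, the chain rule gives $[f'(v)]\lesssim[v]^2$. Since $f(v+w)-f(v)=w\int_0^1f'(v+sw)\,ds$, it follows that

$$
[f(v+w)-f(v)]\lesssim([v]+[w])^2[w]\qquad\text{if }[v],[w]\lesssim1.\tag{7}
$$

Next let $N_v(\phi)=\gamma(v+\phi)-\gamma(v)-\gamma'(v)\phi$. Its derivative in $\phi$ is multiplication by $\phi\int_0^1\gamma''(v+s\phi)\,ds$. The integral is bounded in $C_b^{k-2}$ when $v$ and $\phi$ are bounded in $H^k$. So, for $v,\phi_1,\phi_2$ bounded in $H^k$ of a strip,

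$$
\|N_v(\phi_1)-N_v(\phi_2)\|_{k-2}\lesssim(\|\phi_1\|_k+\|\phi_2\|_k)\,\|\phi_1-\phi_2\|_k.\tag{8}
$$

### An estimate on one cell

Assumption (B) enters only through the next lemma, which imposes no boundary condition on $\psi$.

**Lemma 1.** *Suppose that $|V-\gamma'(U_j)|\le1/L$ on $S_j$, and that $\psi\in H^2(S_j)$ satisfies $\big|\int_{S_j}\psi\,\partial_2U_j\big|\le\|\psi\|_{0,S_j}/L$. Put $h=(-\Delta+V)\psi$. Then*

$$
\tfrac12\|\psi\|_{1,S_j}^2\le\int_{S_j}\big(|\nabla\psi|^2+V\psi^2\big)+C\|h\|_{0,S_j}^2 .
$$

*Proof.* Translate so that $p_j=0$. The operator $A=-\Delta+\gamma'(U):H^2(\mathbb R^2)\to L^2(\mathbb R^2)$ is a compact perturbation of $1-\Delta$, so it is Fredholm. By (B), its kernel on functions even in $y_1$ is spanned by $\partial_2U$. Therefore

$$\|v\|_{0,\mathbb R^2}\lesssim\|Av\|_{0,\mathbb R^2}+\Big|\int v\,\partial_2U\Big|.$$

Take $v=\xi\psi$, where $\xi=\xi_0(y_2/L)$ and $\xi_0\in C_c^\infty(-1,1)$ equals 1 on $[-\frac12,\frac12]$. We have

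$$A(\xi\psi)=\xi h+\xi(\gamma'(U)-V)\psi-2\xi'\partial_2\psi-\xi''\psi,$$

and $(1-\xi)\partial_2U$ is exponentially small in $L^2$. Hence

$$\|\xi\psi\|_{0,S_j}\lesssim\|h\|_{0,S_j}+L^{-1}\|\psi\|_{1,S_j}.$$

Since $|1-V|\lesssim\xi^2+L^{-1}$, this gives

$$\int_{S_j}(1-V)\psi^2\lesssim\|h\|_{0,S_j}^2+L^{-1}\|\psi\|_{1,S_j}^2.$$

The left side equals $\|\psi\|_{1,S_j}^2-\int_{S_j}(|\nabla\psi|^2+V\psi^2)$, so the lemma follows for large $L$. ∎

## 3. The solution in the flat strip

Let

$$W=\sum_{j\in\mathbb Z}\sigma_jU_j .$$

This function is odd across every line $\Gamma_j$ and even about the horizontal midline of every cell. By (5) and (6), $\|W-\sigma_jU_j\|_{k,S_j}\lesssim e^{-L}$.

**Proposition 2.** *There is a solution $u_0\in H^k(S)$ of $\Delta u_0=\gamma(u_0)$ that vanishes on $\Gamma_0,\dots,\Gamma_n$, is even about the midline in each cell, and satisfies $\|u_0-W\|_k\lesssim e^{-2L}$. Moreover,*

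$$
\|u_0-\sigma_jU_j\|_{k,S_j}\lesssim e^{-L},\qquad \|u_0\|_{k,T}\lesssim e^{-L},\qquad \|\partial_2u_0\|_{L^2(\Gamma_j)}\gtrsim\varepsilon.\tag{9}
$$

*Proof.* We first solve the Dirichlet problem on $S_1$, among functions even about its midline. The error of $W$ is

$$E=-\Delta W+\gamma(W)=f(U_1)-f(W)+\sum_{j\ne1}\sigma_jf(U_j).$$

By (7) and (6), on $S_1$ we have

$$[E]\lesssim(\rho_1+R_1)^2R_1\lesssim e^{-2L}(\rho_1+R_1).$$

Thus $\|E\|_{k-2,S_1}\lesssim e^{-2L}$.

Let $A_W=-\Delta+\gamma'(W)$. A function $\phi\in H^2\cap H^1_0(S_1)$ that is even about the midline is orthogonal to $\partial_2U_1$. Lemma 1 and an integration by parts therefore give $\|\phi\|_{1,S_1}\lesssim\|A_W\phi\|_{0,S_1}$. By (4), $A_W$ has a uniformly bounded inverse $H^{k-2}\to H^k\cap H_0^1$ in this symmetry class. By (8), the map

$$\phi\mapsto-A_W^{-1}\big(E+N_W(\phi)\big)$$

is then a contraction of a ball of radius $O(e^{-2L})$. Its fixed point gives a solution $u_0=W+\phi$ on $S_1$.

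Extend $u_0$ to $S$ by successive odd reflections. The extension is $C^1$ and lies in $H^2(S)$. It solves the equation because $\gamma$ is odd, and it lies in $H^k(S)$ by elliptic regularity. Since $W$ has the same symmetries, $\|u_0-W\|_k\lesssim e^{-2L}$. The first two bounds in (9) follow, using (5) for the second.

For the last bound, note that for $|y_1|\le1$,

$$\partial_2u_0(y_1,nL)=\partial_2W(y_1,nL)+O(e^{-2L})=2\,\partial_2U(y_1,L)+O(e^{-2L}).$$

By (5), this has modulus $\gtrsim\varepsilon$. By symmetry, $|\partial_2u_0|$ is the same on all the lines $\Gamma_j$. ∎

## 4. The linearization

Put

$$\mathcal L=-\Delta+\gamma'(u_0),\qquad Z=\partial_2u_0 .$$

Let $\Pi$ be the orthogonal projection of $L^2(S)$ onto the span of the $n$ functions $Z\mathbf 1_{S_j}$, and write $\phi^\perp=\phi-\Pi\phi$. These functions are deliberately not smoothed, because their jumps drive the proof below. By (9), $\|Z\|_{0,S_j}$ is bounded above and below, so $\|\Pi h\|_0$ is comparable to $\max_j\big|\int_{S_j}hZ\big|$.

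Give $X=H^k\cap H^1_0(S)$ and $Y=H^{k-2}(S)$ the complete norms

$$
\|\phi\|_X=\varepsilon\|\phi\|_k+\|\phi^\perp\|_0,\qquad \|h\|_Y=\|h\|_{k-2}+\varepsilon^{-1}\|\Pi h\|_0 .
$$

**Proposition 3.** *The operator $\mathcal L:X\to Y$ is invertible, and $\|\mathcal L^{-1}h\|_X\lesssim\|h\|_Y$.*

*Proof.* Differentiating the equation for $u_0$ gives $\mathcal LZ=0$. Since $u_0$ vanishes on each $\Gamma_j$,

$$\partial_2Z=\gamma(u_0)-\partial_1^2u_0=0\qquad\text{on }\Gamma_j .$$

By Green's formula, the quadratic form $Q_j(v)=\int_{S_j}\big(|\nabla v|^2+\gamma'(u_0)v^2\big)$ therefore satisfies

$$Q_j(v-aZ)=Q_j(v)\qquad(v\in H^1(S_j),\ a\in\mathbb R).\tag{10}$$

Let $\phi\in H^2\cap H_0^1(S)$ and $h=\mathcal L\phi$. On $S_j$ we have $\phi^\perp=\phi-a_jZ$ for a constant $a_j$, and so $\mathcal L\phi^\perp=h$ there. Also $\int_{S_j}\phi^\perp Z=0$. By (9) and the evenness of $\gamma'$, Lemma 1 applies to $\phi^\perp$ on each cell. Put $d^2=\sum_j\|\phi^\perp\|_{1,S_j}^2$. Summing over the cells and using (10), we get

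$$
\tfrac12d^2\le\sum_{j=1}^nQ_j(\phi)+C\|h\|_0^2=\int_Sh\phi+C\|h\|_0^2.\tag{11}
$$

The trace of $\phi^\perp$ on $\Gamma_0$ is $-a_1Z$. For $1\le j<n$, its two traces on $\Gamma_j$ differ by $(a_{j+1}-a_j)Z$. The trace inequality and the last bound in (9) give

$$\varepsilon|a_1|\lesssim d,\qquad \varepsilon|a_{j+1}-a_j|\lesssim d.$$

Hence $\varepsilon\|\Pi\phi\|_0\lesssim d$, and

$$
\Big|\int_Sh\phi\Big|=\Big|\int_Sh\phi^\perp+\int_S\Pi h\,\Pi\phi\Big|\lesssim d\,\big(\|h\|_0+\varepsilon^{-1}\|\Pi h\|_0\big).
$$

Inserting this in (11) yields

$$\varepsilon\|\phi\|_0+\|\phi^\perp\|_0\lesssim d\lesssim\|h\|_0+\varepsilon^{-1}\|\Pi h\|_0 .$$

This proves invertibility, and (4) gives $\varepsilon\|\phi\|_k\lesssim\|h\|_Y$. ∎

Now let $N=N_{u_0}$. Estimate (8) alone would give the next lemma with $\varepsilon^{-3}$ in place of $\varepsilon^{-2}$. Parity supplies the missing factor.

**Lemma 4.** *If $\|\phi_1\|_X,\|\phi_2\|_X\le r\le\varepsilon^2$, then*

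$$\|N(\phi_1)-N(\phi_2)\|_Y\lesssim\varepsilon^{-2}r\,\|\phi_1-\phi_2\|_X .$$

*Proof.* Put $v=\phi_1+\phi_2$ and $w=\phi_1-\phi_2$. The $H^{k-2}$ part of the norm is bounded by (8), since $\|\cdot\|_k\le\varepsilon^{-1}\|\cdot\|_X$. It remains to show that

$$\Big|\int_{S_j}\big(N(\phi_1)-N(\phi_2)\big)Z\Big|\lesssim\varepsilon^{-1}r\|w\|_X .$$

By Taylor's theorem,

$$N(\phi_1)-N(\phi_2)=\tfrac12\gamma''(u_0)\,vw+O\big((\phi_1^2+\phi_2^2)|w|\big).$$

The remainder contributes $O(\varepsilon^{-3}r^2\|w\|_X)$, which suffices because $r\le\varepsilon^2$. In the main term write

$$vw=\Pi v\,\Pi w+v^\perp w+(\Pi v)\,w^\perp .$$

The first product contributes a multiple of $\int_{S_j}\gamma''(u_0)Z^3$. This integral vanishes, since $u_0$ is even and $Z$ is odd about the midline of $S_j$. The other two products contribute

$$O\big(\|v^\perp\|_0\|w\|_0+\|v\|_0\|w^\perp\|_0\big)=O\big(\varepsilon^{-1}r\|w\|_X\big).\qquad∎$$

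## 5. The free surface

### Flattening

Write $\zeta(x_1)=\delta\,\eta(x_1/\delta)$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi(s)=0$ for $s\le-\frac12$ and $\chi(s)=1$ for $s\ge-\frac14$. Put

$$\theta(y)=\chi(y_2-nL)\,\eta(y_1),\qquad\Theta(y)=\big(y_1,\,y_2+\theta(y)\big).$$

If $\|\eta\|_k$ is small, $\Theta$ is a diffeomorphism of $S$ onto $\Omega/\delta$ that equals the identity outside $T$. The chain rule reads

$$(\partial_iv)\circ\Theta=D_i(v\circ\Theta),\qquad D_i=\partial_i-\frac{\partial_i\theta}{1+\partial_2\theta}\,\partial_2 .$$

The coefficients of $D_i-\partial_i$ are small in $H^{k-1}$, so they are small multipliers of $H^m$ for $0\le m\le k-1$. By induction on $m$, composition with $\Theta$ or $\Theta^{-1}$ is uniformly bounded on $H^m$ for $m\le k$.

Let $u(y)=\Psi(\delta\Theta(y))$. If $u=0$ on $\Gamma_0$, then $(D_1u)^2+(D_2u)^2=(1+\eta'^2)(\partial_2u)^2$ there. Multiplying the Bernoulli condition by $\delta$, we see that (1) is equivalent to

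$$
-\Delta u+\gamma(u)=K(u,\eta)\ \text{ in }S,\qquad u|_{\partial S}=0,\qquad M\eta=B(u,\eta),\tag{12}
$$

where

$$K(u,\eta)=(D_1^2+D_2^2-\Delta)u,\qquad M=g\delta^2-\alpha^2\partial_1^2,$$

$$B(u,\eta)=-\frac{1}{2\delta}(1+\eta'^2)\,(\partial_2u)^2\big|_{\Gamma_0}+\alpha^2\eta''\big((1+\eta'^2)^{-3/2}-1\big).$$

By the Fourier transform, $M^{-1}:H^{k-2}(\mathbb R)\to H^k(\mathbb R)$ has norm $O(L^2)$. With $u=u_0+\phi$, system (12) says that $(\phi,\eta)$ is a fixed point of the map $F=(F_1,F_2)$ given by

$$F_1=\mathcal L^{-1}\big(K(u_0+\phi,\eta)-N(\phi)\big),\qquad F_2=M^{-1}B(u_0+\phi,\eta).$$

This map preserves evenness in $y_1$.

### The contraction

Consider the ball in $X\times H^k(\mathbb R)$ defined by

$$\|(\phi,\eta)\|:=\|\phi\|_X+\varepsilon^{1/2}\|\eta\|_k\le\varepsilon^{9/4}.$$

On this ball $\|\phi\|_k\le\varepsilon^{5/4}$. Together with (9), this gives

$$\|u\|_{k,T}\lesssim e^{-L}=L^{1/2}\varepsilon,\qquad\|\eta\|_k\le\varepsilon^{7/4}.\tag{13}$$

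A dot will denote the difference between the values of a quantity at two points of the ball.

The term $K$ is a linear differential expression of second order in $u$, supported in $\overline T$. Its coefficients are polynomials in $\nabla\theta$ and $\nabla^2\theta$ without constant term, divided by powers of $1+\partial_2\theta$. They are therefore Lipschitz functions of small $\eta\in H^k$, with values in the algebra $H^{k-2}(T)$, and they vanish at $\eta=0$. So (13) gives

$$\|\dot K\|_{k-2}\lesssim\varepsilon^{7/4}\|\dot\phi\|_k+L^{1/2}\varepsilon\,\|\dot\eta\|_k .$$

Since $\dot K$ is supported in $\overline T$ and $\|Z\|_{0,T}\lesssim L^{1/2}\varepsilon$, we also have

$$\|\dot K\|_Y\lesssim L^{1/2}\|\dot K\|_{k-2}.$$

The first term of $B$ is quadratic in the trace of $\partial_2u$ and carries a factor $O(L)$. The second term vanishes to third order at $\eta=0$. The trace inequality on $T$, the algebra property of $H^{k-2}(\mathbb R)$ and (13) give

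$$\|\dot B\|_{k-2}\lesssim L^{3/2}\varepsilon\,\|\dot\phi\|_k+L^2\varepsilon^2\|\dot\eta\|_k .$$

Now apply Proposition 3, Lemma 4 with $r=\varepsilon^{9/4}$, and the inequality $\varepsilon\|\dot\phi\|_k\le\|\dot\phi\|_X$. We obtain

$$\|\dot F_1\|_X\lesssim\varepsilon^{1/4}\|\dot\phi\|_X+L\varepsilon\,\|\dot\eta\|_k,\tag{14}$$

$$\|\dot F_2\|_k\lesssim L^{7/2}\|\dot\phi\|_X+L^4\varepsilon^2\|\dot\eta\|_k .$$

Since $\varepsilon$ is exponentially small in $L$, the map $F$ has Lipschitz constant $O(\varepsilon^{1/4})$ on the ball in the weighted norm. At the origin,

$$F_1(0,0)=0,\qquad\|F_2(0,0)\|_k\lesssim L^3e^{-2L}=L^4\varepsilon^2,$$

so $\|F(0,0)\|\lesssim L^4\varepsilon^{5/2}=o(\varepsilon^{9/4})$.

Thus $F$ maps the ball into itself and has a unique fixed point $(\phi,\eta)$ there, of norm at most $2\|F(0,0)\|$. Applying (14) to this point and the origin gives $\|\phi\|_X\lesssim L\varepsilon\|\eta\|_k$. Therefore

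$$\|\eta\|_k\lesssim L^3e^{-2L},\qquad\|\phi\|_k\lesssim L^4e^{-2L}.\tag{15}$$

## 6. Proof of the theorem

The fixed point gives a solution

$$\Psi(x)=u\big(\Theta^{-1}(x/\delta)\big),\qquad \zeta(x_1)=\delta\,\eta(x_1/\delta)$$

of (1) in the stated spaces. The function $\zeta$ is $C^2$ and tends to zero at infinity. At a positive maximum of $\zeta$, the left side of the Bernoulli condition would be positive. Hence $\zeta\le0$. In particular $\Omega/\delta\subset S$, so every term of (2) is defined on $\Omega$.

**The expansion.** Let $P=\sum_{j=1}^n\sigma_j\big(U_j-(U_j)_{\rm bc}\big)$. Both $P$ and $W$ vanish on $\partial S$, and

$$(1-\Delta)P=\sum_{j=1}^n\sigma_jf(U_j),\qquad(1-\Delta)(W-P)=\sum_{j\notin\{1,\dots,n\}}\sigma_jf(U_j).$$

By (7), the last sum and its derivatives up to order $k-2$ are $O(R_i^3)$ on each cell $S_i$. So (4)–(6) give

$$\|P\|_{k+1}\lesssim1,\qquad\|W-P\|_k\lesssim e^{-3L}.$$

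For $0\le s\le1$, let $\Theta_s$ be the flattening map built from $s\eta$. It maps $S$ into $S$ because $\eta\le0$. Hence

$$P\circ\Theta-P=\theta\int_0^1(\partial_2P)\circ\Theta_s\,ds,\qquad\text{and so}\qquad\|P\circ\Theta-P\|_k\lesssim\|\eta\|_k .$$

The remainder $\tilde v$ defined by (2) satisfies

$$\tilde v\circ\Theta=\phi+(u_0-W)+(W-P)+(P-P\circ\Theta).$$

By (15), Proposition 2 and the bounds just proved, $\|\tilde v\|_{k,\Omega/\delta}\lesssim L^4e^{-2L}$. Scaling gives

$$\|\tilde v(\cdot/\delta)\|_{k,\Omega}\le\delta^{1-k}\|\tilde v\|_{k,\Omega/\delta},\qquad\|\zeta\|_k\le\delta^{3/2-k}\|\eta\|_k .$$

Since $L=1/(n\delta)$, this proves (3).

**The number of spikes.** We first recall why the origin is the only critical point of $U$ and is a nondegenerate maximum. Suppose $U'(r_0)=0$ with $r_0\ge0$. Then $U''(r_0)\ne0$, since otherwise ODE uniqueness would make $U$ constant. The energy $\frac12U'^2-\int_0^U\gamma$ has derivative $-U'^2/r$, so $U$ never returns to the value $U(r_0)$ for $r>r_0$. As $U$ is positive and tends to zero, it stays below that value. Thus every critical radius is a strict local maximum, and so $r_0=0$ is the only one.

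On $\Theta(T)$ we have $\Psi(\delta\,\cdot)=O(e^{-L})$. On $S_j\setminus T$ we have $\Psi(\delta\,\cdot)=u$, and by (9) and (15) this is within $O(e^{-L})$ of $\sigma_jU_j$ in $C^2$. For fixed $t\in(0,U(0))$ and large $L$, the set $\{|u|\ge t\}\cap S_j$ therefore lies in a disc of fixed radius about $p_j$ and contains exactly one critical point. That point is a nondegenerate maximum of $\sigma_ju$.

Finally, $\nabla u_0(p_j)=0$ by symmetry, so this critical point lies within $O(\|\phi\|_k)=O(L^4e^{-2L})$ of $p_j$. In the variable $x$, the distance is $O(\delta^{-3}e^{-2/(n\delta)})$. ∎
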